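\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmV}{Theorem V}
\newtheorem*{thmFF}{Theorem FF}
\newtheorem*{thmFGT}{Theorem FGT}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\sa{\mathfrak a}
\newcommand\p{\mathfrak p}
\newcommand\h{\mathfrak h}
\newcommand\z{\mathfrak z}
\newcommand\s{\mathfrak s}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\Sp{\mathbb S}
\newcommand\A{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\W{\mathcal W}
\newcommand\M{\mathcal M}
\newcommand\TT{\mathcal T}
\newcommand\ZZ{\mathcal Z}
\newcommand\U{\widetilde U}
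\newcommand\va{|0\rangle}
\newcommand\ov{\overline}
\newcommand\half{\tfrac12}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Affine Dirac operators, the Feigin--Frenkel center and Vogan's conjecture at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Vogan's conjecture on Dirac cohomology for arbitrary smooth modules over twisted and untwisted affine Lie algebras at the critical level: non-zero Dirac cohomology determines the character of the whole Feigin--Frenkel center, and forces the corresponding oper to have constant coefficients. The algebraic statement behind this is that the cohomology of the Kac--Todorov supercharge on the critical supersymmetric coset of a pair $(\g,\sa)$ is $S(\sa)^\sa$. The main tool is a vanishing theorem: a tensor product of critical level, in which one factor is integrable of positive level, has no higher cohomology with respect to the current algebra.
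\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complex reductive Lie algebra $\g$ and a nondegenerate invariant symmetric form $(\ ,\ )$ on it. Let $\sa$ be a subalgebra which acts semisimply on $\g$ and on which the form is nondegenerate, and write $\p=\sa^\perp$. We regard $S(\g)$ and $S(\sa)$ as the algebras of polynomial functions on $\g$ and $\sa$. Through the Harish-Chandra isomorphisms, a point $\nu\in\sa$ then defines an infinitesimal character of $\sa$ and one of $\g$.

If $X$ is a $\g$-module, Kostant's cubic Dirac operator $D$ \cite{K1} acts on the tensor product of $X$ with a spin module of $\p$. The $\sa$-module $\Ker D/(\Ker D\cap\im D)$ is the Dirac cohomology of $X$. The following statement was conjectured by Vogan. It was proved by Huang and Pand\v zi\'c \cite{HP} for symmetric pairs and by Kostant \cite{K2} in general.

\begin{thmV}
Suppose that $X$ has an infinitesimal character. If an $\sa$-module with infinitesimal character $\nu$ occurs in the Dirac cohomology of $X$, then the infinitesimal character of $X$ is $\nu$.
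\end{thmV}

Nothing else is required of $X$. The reason is that the theorem comes from a computation in the algebra $(U(\g)\otimes Cl(\p))^\sa$: the cohomology of $[D,\cdot\,]$ on this algebra is the center of $U(\sa)$.

The affine counterpart of $D$ is a Fourier coefficient of the supercurrent $G(z)$ of Kac and Todorov \cite{KT}. Its kernel on integrable modules has been much studied \cite{L,KMP,KMP2,FHT}, and the operator has been extended to wider classes of infinite dimensional algebras \cite{M,SW}. An affine version of Theorem V was found by Kac, M\"oseneder Frajria and Papi \cite[Theorem 8.1]{KMP}. It concerns highest weight modules whose level lies above the critical one, and it needs a hypothesis on the centralizer of a Cartan subalgebra of $\sa$. The restriction on the modules has a structural cause. For simple $\g$ and non-critical level, the completed enveloping algebra which acts on all smooth modules has trivial center. The substitute used in \cite{KMP} is Kac's algebra of holomorphic Laplace operators \cite{Kac}, which does not act on general smooth modules.

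Thus the only level at which an arbitrary smooth module can have a non-trivial infinitesimal character is the critical one. There the center is very large. By the theorem of Feigin and Frenkel \cite{FF}, its characters are the opers on the punctured disc for the Langlands dual group, and they play the role of local Langlands parameters \cite{F}. In the present paper we prove Vogan's conjecture for this center.

We assume throughout that
\begin{equation}\label{hyp}
\ell(x,y)=\half\tr_\p(\ad x\,\ad y)\quad\text{is a nondegenerate form on }\sa .
\end{equation}
This is automatic if $\g$ is simple and $\sa\ne\g$. It also holds for the Cartan decomposition of any real reductive Lie algebra without compact ideals. Some such condition is unavoidable, since the Dirac operator does not see an ideal of $\g$ contained in $\sa$ (see Remark \ref{remhyp}).

Let $\sigma$ be a semisimple automorphism of $\g$, with eigenvalues of modulus one, which preserves $(\ ,\ )$ and $\sa$. Let $\widehat\g$ and $\widehat\sa$ be the $\sigma$-twisted affine algebras, taken without the derivation. To each non-zero series $f$ in $\C((z))$ or in $z^{1/2}\C((z))$ we attach the operator
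$$D_f=\Res_z f(z)G(z).$$
The operator of \cite{L,KMP} corresponds to $f=z^{1/2}$. If $M$ is a smooth $\widehat\g$-module of critical level, then $D_f$ acts on the tensor product of $M$ with a fermionic Fock space. Its cohomology $H_f(M)$ is an $\widehat\sa$-module, again of critical level.

Each $\nu\in\g$ defines a central character $\chi^\g_f(\nu)$ (Definition \ref{defchi}). When $\sigma=1$, these characters are the opers which have constant coefficients in the coordinate $\int dz/f^2$. If moreover $f=z^{1/2}$ and $\nu$ lies in a Cartan subalgebra, then $\chi^\g_f(\nu)$ is the central character of the irreducible critical module with highest weight $\nu-\rho$. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be any smooth $\widehat\g$-module of critical level with central character $\chi$. Then every irreducible subquotient of the $\widehat\sa$-module $H_f(M)$ has central character $\chi_f^\sa(\nu)$ for some $\nu\in\sa$, and
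$$\chi=\chi_f^\g(\nu).$$
\end{theorem}

No grading, weight decomposition or finiteness is assumed on $M$. Central characters form an infinite dimensional space, and the theorem confines the modules with non-zero Dirac cohomology to a family of dimension at most $\operatorname{rank}\sa$. For $\g$ simple, $\sigma=1$ and $f=z^{1/2}$, every member of this family occurs (Corollary \ref{sharp}); in the other cases we do not prove a converse. The theory contains Theorem V as its degree zero part (Remark \ref{classical}). It also gives the critical level form of \cite[Theorem 8.1]{KMP}, without the centralizer hypothesis (Corollary \ref{hwcor}).

As in \cite{HP}, the theorem follows from a purely algebraic statement. Let $V(\g)$ be the affine vertex algebra of critical level, $\z(\g)$ its center, and $F(\p)$ the fermionic vertex algebra of $\p$. Let $\CC$ be the commutant of the diagonal copy of $V(\sa)$ in $V(\g)\otimes F(\p)$. This is the supersymmetric coset of \cite{KT,KS} at the critical level. It contains $\z(\g)$, $\z(\sa)$ and $G$, and $d=G_{(0)}$ is a differential on it. Discarding all derivatives and all generators coming from $\p$ defines a map $\pi:\CC\to S(\sa)^\sa$.

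\begin{theorem}\label{chiralHP}
The map $\pi$ induces an algebra isomorphism $H(\CC,d)\cong S(\sa)^\sa$. Every class is represented by an element of $\z(\sa)$, and the diagram
$$\begin{CD}
\z(\g) @>>> H(\CC,d)\\
@VVV @VV{\pi}V\\
S(\g)^\g @>>> S(\sa)^\sa
\end{CD}$$
commutes. Here the left arrow is the symbol map and the bottom arrow is restriction of polynomials.
\end{theorem}

The finite dimensional theory would suggest the answer $\z(\sa)$. The actual cohomology is much smaller, because all derivatives are exact, and this is why the oper has constant coefficients.

The proof in \cite{HP} takes $\sa$-invariants in a Koszul complex, which is harmless since $\sa$ is reductive. Here one must take invariants of $\sa[t]$, and at the critical level this functor is far from exact. Indeed, Frenkel and Teleman \cite{FT} showed that $H^\bullet(\sa[t],\sa;V(\sa))$ is the algebra of differential forms on the space of opers. Our key observation is that all higher cohomology disappears in the presence of an integrable tensor factor.

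Call a form $\ell$ on a reductive Lie algebra $\sa$ a \emph{positive level} if it is invariant, symmetric, nondegenerate, and a positive integer multiple of the normalized form on each simple ideal. Let $\kappa_\sa$ be the critical level. Call a module over the untwisted affine algebra \emph{ordinary} if it has an energy grading by $\half\Z_{\ge0}$ whose components are finite dimensional semisimple $\sa$-modules.

\begin{theorem}\label{vanishing}
Let $\ell$ be a positive level. Let $M$ be an ordinary module of level $\kappa_\sa-\ell$, and let $L$ be an ordinary integrable module of level $\ell$. Then
$$H^i(\sa[t],\sa;M\otimes L)=0\qquad\text{for all } i>0.$$
In particular, the coset functor $M\mapsto(M\otimes L)^{\sa[t]}$ is exact.
\end{theorem}

When $M$ is the vacuum module, this follows from a theorem of Fishel, Grojnowski and Teleman \cite{FGT}. We use that case to show that the Hamiltonian derivations attached to the center are implemented by operators on $M\otimes L$. We then prove that any module with this property is acyclic, by an argument in the spirit of Kashiwara's lemma for $D$-modules. The derivations go back to Hayashi \cite{H}, and their cohomological meaning comes from \cite{FT}. The passage from Theorem \ref{vanishing} to Theorem \ref{chiralHP} is guided by the Chern--Weil interpretation of Theorem V, due to Alekseev and Meinrenken \cite{AM} (see also \cite{Ku}). Basic subcomplexes of differential vertex algebras were considered by Lian and Linshaw \cite{LL}.

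\vskip5pt
The paper is organized as follows. Section 2 fixes notation and states the results that we quote. In Section 3 we define the operators $D_f$ and the characters $\chi_f(\nu)$. Theorem \ref{vanishing} is proved in Section 4, and Theorems \ref{chiralHP} and \ref{main} in Section 5. Section 6 deals with highest weight modules and with non-vanishing. Two technical lemmas are proved in Section 7.

\section{Basic definitions and known results}

Our conventions for vertex algebras and their twisted modules are those of \cite[\S\S2--3]{KMP}. The translation operator is denoted by $T$, and we write $x_n=x_{(n)}$ for the modes of a current.

\subsection{The affine vertex algebra at the critical level}

A level for a reductive Lie algebra $\g$ is an invariant symmetric form $\kappa$, and $V^\kappa(\g)$ is the corresponding universal affine vertex algebra. The critical level $\kappa_\g$ is $-\half$ times the Killing form. We set $V(\g)=V^{\kappa_\g}(\g)$ and $\z(\g)=V(\g)^{\g[t]}$.

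For a vertex superalgebra $V$, let $C_2(V)$ be the span of the vectors $a_{(-2)}b$. The quotient $V/C_2(V)$ is a Poisson superalgebra, with product induced by $:ab:$ and bracket induced by $a_{(0)}b$ \cite{Z}. For $V=V(\g)$ it is $S(\g)$. We call the image of $y\in V(\g)$ in $S(\g)$ its \emph{symbol} and denote it by $P_y$.

\begin{thmFF}[\cite{FF,F}]
Let $P_1,\dots,P_n$ be free homogeneous generators of $S(\g)^\g$, of degrees $d_1,\dots,d_n$. There are elements $y_i\in\z(\g)$ of conformal weight $d_i$ with symbols $P_i$, and $\z(\g)$ is the polynomial algebra in the $T^ry_i$, $r\ge0$.
\end{thmFF}

\subsection{The super affine vertex algebra and the coset}\label{super}

Let $\W(\g)$ be the vertex superalgebra freely generated by even elements $x$ of weight $1$ and odd elements $\ov x$ of weight $\half$, for $x\in\g$, with
$$[x_\lambda y]=[x,y],\qquad [x_\lambda\ov y]=\ov{[x,y]},\qquad[\ov x_\lambda\ov y]=(x,y).$$
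This is the algebra $V^{k+g,1}$ of \cite{KMP} at $k+g=0$. We recall some facts from \cite[Proposition 2.1, \S4]{KMP}. If the Casimir operator of $\g$ has several eigenvalues, one applies them to each eigenspace.

Let $\{x_i\}$ and $\{b_i\}$ be orthonormal bases of $\g$ and $\p$. The elements $\tilde x=x-\half\sum_i:\ov{[x,x_i]}\,\ov x_i:$ commute with the fermions and give an isomorphism $\W(\g)\cong V(\g)\otimes F(\g)$. The Kac--Todorov element
$$G_\g=\sum_i:x_i\ov x_i:+\tfrac13\sum_{i,j}:\ov{[x_i,x_j]}\,\ov x_i\ov x_j:$$
satisfies
\begin{equation}\label{Gx}
[{G_\g}_\lambda x]=0,\qquad[{G_\g}_\lambda\ov x]=x.
\end{equation}
Hence $G=G_\g-G_\sa$ commutes with the subalgebra $\W(\sa)$. Explicitly,
\begin{equation}\label{G}
G=\sum_i:\tilde b_i\ov b_i:-\tfrac16\sum_{i,j}:\ov{[b_i,b_j]_\p}\,\ov b_i\ov b_j:,
\end{equation}
so $G$ belongs to
$$\A=V(\g)\otimes F(\p),\qquad\text{where }\ \W(\g)=\A\otimes F(\sa).$$

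The currents $\theta(x)=\half\sum_i:\ov{[x,b_i]}\,\ov b_i:$, $x\in\sa$, make $F(\p)$ an ordinary integrable module whose level is the form $\ell$ of \eqref{hyp}. By our assumption, $\ell$ is a positive level. Since $\kappa_\g|_\sa=\kappa_\sa-\ell$, the currents $\tilde x+\theta(x)$ generate a copy of $V(\sa)$ in $\A$. It lies in $\W(\sa)$, so it commutes with $G$. For $x\in\sa$ and $n\ge0$, the operators $x_{(n)}$ and $(\tilde x+\theta(x))_{(n)}$ agree on $\A$.

\begin{defi}
The \emph{coset} of the pair $(\g,\sa)$ is $\CC=\A^{\sa[t]}$. Equivalently, it is the commutant of $\W(\sa)$ in $\W(\g)$. We put $d=G_{(0)}$.
\end{defi}

By \eqref{Gx}, the odd derivation $d_\g=(G_\g)_{(0)}$ of $\W(\g)$ has square zero. Since $(G_\sa)_{(0)}$ kills $\CC$, we have $d=d_\g$ on $\CC$. Thus $(\CC,d)$ is a complex, whose differential raises the weight by $\half$. The centers $\z(\g)$ and $\z(\sa)$ generate a commutative vertex subalgebra $\ZZ\subset\CC$, and $d\ZZ=0$.

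We have $\A/C_2(\A)=S(\g)\otimes\bigwedge\p$. Let $J$ be the ideal of this algebra generated by the classes of $\tilde b$ and $\ov b$, $b\in\p$. The quotient by $J$ is $S(\sa)$, and we let $\pi:\A\to S(\sa)$ be the resulting map.

\begin{lemma}\label{pi}
The map $\pi$ is multiplicative, $\pi(\CC)\subset S(\sa)^\sa$, and $\pi T=\pi d=0$. Moreover $\pi(y)=P_y|_\sa$ for $y\in\z(\g)$, and $\pi(y)=P_y$ for $y\in\z(\sa)$.
\end{lemma}

\begin{proof}
By \eqref{G}, the class of $G$ lies in $J^2$. By the Leibniz rule its Poisson bracket with any element lies in $J$, so $\pi d=0$. The other claims hold because $\pi$ is $\sa$-equivariant, $Ta=a_{(-2)}\va$, and $\pi(\tilde x+\theta(x))=x$ for $x\in\sa$.
\end{proof}

\begin{rem}\label{remhyp}
On a simple ideal of $\sa$ the form $\ell$ is non-zero, unless that ideal commutes with $\p$ and is therefore an ideal of $\g$. On the center of $\sa$ it is half the Killing form of $\g$. This accounts for the examples given after \eqref{hyp}. If a simple ideal $\g_1$ of $\g$ lies in $\sa$, then \eqref{G} does not involve $\g_1$. In that case Dirac cohomology imposes no condition on the central character of $\widehat\g_1$.
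\end{rem}

\subsection{Cohomology of current algebras}

Let $\sa$ be reductive, and let $N$ be an $\sa[t]$-module graded by $\half\Z_{\ge0}$. We assume that the components of $N$ are finite dimensional and $\sa$-semisimple, and that $\sa t^n$ lowers the weight by $n$. We write
$$H^i(N)=H^i(\sa[t],\sa;N)$$
for the cohomology of the Chevalley--Eilenberg complex $C^\bullet(N)=(\bigwedge^\bullet(t\sa[t])^*\otimes N)^\sa$. All duals are restricted duals, and $(\sa t^n)^*$ has weight $n$. The differential $\partial$ preserves the weight, each weight space of the complex is finite dimensional, and
\begin{equation}\label{bound}
H^i(N)\ \text{ is zero in weights less than } i.
\end{equation}
All filtrations used below are finite in each weight, so no question of convergence arises.

Fix a positive level $\ell$ and use it to identify $\sa$ with $\sa^*$. At any level, the associated graded of the PBW filtration of the vacuum module is the $\sa[t]$-module $\mathcal S=S(\sa[t]^*)$ of polynomial functions of $A(t)\in\sa[[t]]$. Let $P_i$ be free homogeneous generators of $S(\sa)^\sa$. For $\alpha=(i,r)$ with $r\ge0$, define $S_\alpha\in C^0(\mathcal S)$ and $E_\alpha\in C^1(\mathcal S)$ by
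\begin{equation}\label{cocycles}
S_\alpha=[t^r]\,P_i(A(t)),\qquad E_\alpha(xt^n)=[t^r]\ nt^{n-1}(\partial_xP_i)(A(t)).
\end{equation}
Here $[t^r]$ denotes the coefficient of $t^r$, and $\partial_x$ is the derivative in the direction $x$.

Let $L_\ell$ be the simple quotient of $V^\ell(\sa)$. Every ordinary integrable module of level $\ell$ is an $L_\ell$-module.

\begin{thmFGT}[{\cite[Theorems B and E]{FGT}}]\
\begin{enumerate}
\item The cochains $S_\alpha$ and $E_\alpha$ are cocycles, and $H^\bullet(\mathcal S)=\C[S_\alpha]\otimes\bigwedge(E_\alpha)$.
\item $H^i(\mathcal S\otimes L_\ell)=0$ for $i>0$.
\end{enumerate}
\end{thmFGT}

By the K\"unneth formula, both statements reduce to the cases of simple and of abelian $\sa$. In the abelian case the second one is the polynomial Poincar\'e lemma, and only needs $\ell$ to be nondegenerate.

\section{Dirac operators and central characters}

Fix $\epsilon\in\{0,\half\}$ and a non-zero $f\in z^\epsilon\C((z))$. Let $\tau$ be the automorphism of $\A$ which acts by $\sigma$ on the currents and by $(-1)^{2\epsilon}\sigma$ on the fermions. Then $\tau(G)=(-1)^{2\epsilon}G$.

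A $\widehat\g$-module is \emph{smooth} if each vector is killed by all modes $x_n$ with $n\gg0$. A smooth module $M$ of critical level is the same thing as a $\sigma$-twisted $V(\g)$-module. Let $\Sp$ be the $\tau$-twisted Fock module of $F(\p)$, as in \cite[\S3.2]{KMP}. Then $N=M\otimes\Sp$ is a $\tau$-twisted $\A$-module, and $f(z)Y(G,z)$ involves only integral powers of $z$.

\begin{defi}
The \emph{Dirac operator} attached to $f$ is $D_f=\Res_zf(z)Y(G,z)$, acting on $N$. The \emph{Dirac cohomology} of $M$ is
$$H_f(M)=\Ker D_f/(\Ker D_f\cap\im D_f).$$
\end{defi}

Since $G$ commutes with $V(\sa)$, the space $H_f(M)$ is a smooth $\widehat\sa$-module of critical level.

To compare $D_f$ with $d$, we write the fields in a coordinate in which $f$ becomes constant. For $f=z^{1/2}$ this is Zhu's change of variable \cite{Z}, and the general mechanism is that of \cite[Ch.~6]{FBZ}. Although $\A$ has no conformal vector, it carries operators $L_n$, $n\ge-1$, defined by
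$$L_n\va=0,\qquad[L_n,\tilde x_m]=-m\,\tilde x_{m+n},\qquad[L_n,\ov b_{(m)}]=-\big(m+\tfrac{n+1}2\big)\ov b_{(m+n)}.$$
They satisfy $[L_m,L_n]=(m-n)L_{m+n}$, $L_{-1}=T$, and
\begin{equation}\label{quasi}
[L_n,a_{(m)}]=\sum_{j\ge0}\binom{n+1}j(L_{j-1}a)_{(m+n+1-j)},\qquad a\in\A.
\end{equation}
The vectors $G$ and $\theta(x)$ are killed by $L_n$ for $n>0$, since contractions of skew tensors vanish. Therefore the embeddings of $V(\g)$ and $V(\sa)$ in $\A$ commute with the $L_n$, and these operators preserve $\z(\g)$, $\z(\sa)$, $\ZZ$ and $\CC$. Put $\KK=\C((z^{1/2}))$ and extend $Y(\cdot,z)$ to $\A\otimes\KK$ by $\KK$-linearity.

\begin{lemma}\label{coordinate}
There are series $c_1,c_2,\ldots\in\C((z))$, depending only on $f$, with the following property. Let
$$R=f^{2L_0}e^{c_1L_1}e^{c_2L_2}\cdots,\qquad Y_f(a,z)=Y(Ra,z).$$
Then, for all $a\in\A$ and $y,y'\in\ZZ$,
\begin{align}
Y_f(Ta,z)&=f^2\partial_zY_f(a,z),\label{Y1}\\
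Y_f(G_{(0)}a,z)&=[D_f,Y_f(a,z)],\label{Y2}\\
Y_f(:yy':,z)&=Y_f(y,z)Y_f(y',z).\label{Y3}
\end{align}
If $f=z^{1/2}$, the $c_n$ are constants.
\end{lemma}

The proof is in Section \ref{proofcoordinate}. The same formula defines fields $Y_f$ on any smooth critical module over $\widehat\g$ or over $\widehat\sa$.

\begin{defi}\label{defchi}
A smooth critical $\widehat\g$-module $M$ \emph{has a central character} if $Y(y,z)$ acts on $M$ by a series with scalar coefficients for every $y\in\z(\g)$. For $\nu\in\g$, we say that this character is $\chi_f^\g(\nu)$ if
$$Y_f(y,z)=P_y(\nu)\,I_M\qquad\text{for all }y\in\z(\g).$$
\end{defi}

Since $R$ is an automorphism of $\z(\g)\otimes\KK$, the last condition determines all the series $Y(y,z)$. An irreducible module has countable dimension, so it has a central character by Schur's lemma.

\begin{rem}
Let $\g$ be simple and $\sigma=1$. The identification of central characters with opers is compatible with changes of coordinate \cite{F}. Thus $Y_f(y,z)$ is the value of $y$ on the oper written in the coordinate $\int dz/f^2$, and the $\chi^\g_f(\nu)$ are the opers whose canonical form has constant coefficients in that coordinate. The proofs do not use this interpretation.
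\end{rem}

\section{A vanishing theorem at the critical level}

In this section $\sa$ is any reductive Lie algebra, $\ell$ is a positive level, and affine algebras are untwisted. Write $V=V(\sa)$, and let $\M$ be the category of ordinary modules of critical level. We shall construct an exact functor $\Phi:\M\to\M$ whose values have no higher cohomology. We then show that $M\otimes L$ is a direct summand of $\Phi(M\otimes L)$.

\subsection{The basic setup}

Let $\U$ be the enveloping algebra of critical level, completed with respect to the left ideals generated by $t^n\sa[t]$. Let $V_{\le p}$ be the PBW filtration of $V$, and let $\U_{\le p}$ be the closure of the $p$-th PBW subspace of the enveloping algebra. The modes of a vector $v\in V_{\le p}$ lie in $\U_{\le p}$. On $\gr V=\mathcal S$, the mode $v_{(-m-1)}$ acts as multiplication by the class of $T^mv/m!$ if $m\ge0$, and as zero if $m<0$.

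Choose generators $y_i\in\z(\sa)$ of weights $d_i$ as in Theorem FF. Deform the level to $\kappa_\sa+\varepsilon\ell$, where $\varepsilon^2=0$. Using $U(t^{-1}\sa[t^{-1}])$, we identify the deformed vacuum module with $V\oplus\varepsilon V$. In this module
$$x_jy_i=\varepsilon\,\gamma_i(xt^j),\qquad x\in\sa,\ j\ge0,$$
for certain vectors $\gamma_i(xt^j)\in V$, and $\gamma_i(x)=0$. The commutation relations of $\sa[t]$ show that $\gamma_i$ is a cocycle in $C^1(V)$.

Let $\alpha=(i,r)$ with $r\ge0$, and put $d_\alpha=d_i$. The mode $(y_i)_{(-r-1)}$ is central modulo $\varepsilon$ in the deformed completed enveloping algebra. Therefore
$$\delta_\alpha(X)=\varepsilon^{-1}[X,(y_i)_{(-r-1)}]$$
is a well-defined continuous derivation of $\U$ (cf. \cite{H,FT}). By the commutator formula,
\begin{equation}\label{delta}
\delta_\alpha(x_n)=\sum_{j\ge1}\binom nj\gamma_i(xt^j)_{(n-r-1-j)},\qquad n\in\Z.
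\end{equation}

\begin{lemma}\label{symbol}
We have $\delta_\alpha(\U_{\le p})\subset\U_{\le p+d_\alpha-2}$. For $n\ge0$, the element $\delta_\alpha(x_n)\in\U_{\le d_\alpha-1}$ acts on $\gr V$ as multiplication by $E_\alpha(xt^n)$.
\end{lemma}

\begin{proof}
The vector $y_i$ has weight $d_i$. So it lies in $V_{\le d_i}$, and its top term is $P_i$ written in the variables $\sa t^{-1}$. When $x_j$ is moved through a monomial, the level can enter only through a central term. A central term reached after $k$ commutators removes $k$ factors. Hence $\gamma_i(xt^j)\in V_{\le d_i-1}$, and its part of degree $d_i-1$ comes from a single contraction of $x_j$ with the top term of $y_i$. This part is $\partial_xP_i$ for $j=1$, and is zero for $j>1$.

Since $\delta_\alpha$ is a continuous derivation, the first claim now follows from \eqref{delta}. For the second, only the term $j=1$ of \eqref{delta} contributes. It acts as multiplication by $nT^{r+1-n}(\partial_xP_i)/(r+1-n)!$ if $n\le r+1$, and as zero otherwise. This agrees with \eqref{cocycles}.
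\end{proof}

\subsection{The functor $\Phi$}

Let $\TT$ be the free associative algebra on symbols $u_\alpha$, where $u_{(i,r)}$ has weight $d_i+r$. It is the enveloping algebra of the free Lie algebra $\mathfrak f$ on these symbols, and its weight spaces are finite dimensional. Let $\mathfrak f$ act on $\U$ by $u_\alpha\mapsto-\delta_\alpha$, and form the smash product $\U\langle u\rangle$. As a right $\U$-module it is $\TT\otimes\U$, and its multiplication is determined by
\begin{equation}\label{smash}
Xu_\alpha=u_\alpha X+\delta_\alpha(X),\qquad X\in\U.
\end{equation}
For $N\in\M$ set
$$\Phi(N)=\U\langle u\rangle\otimes_{\U}N\cong\TT\otimes N.$$
Since $\delta_\alpha(x_0)=0$, the $u_\alpha$ commute with $\sa$. Thus $\Phi$ is an exact functor from $\M$ to $\M$, and $N=1\otimes N$ is a submodule of $\Phi(N)$.

\begin{lemma}\label{vacuum}
$H^i(\Phi(V))=0$ for $i>0$.
\end{lemma}

\begin{proof}
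Give $u_\alpha$ the degree $d_\alpha-1$. Filter $\Phi(V)=\TT\otimes V$ by the sum of this degree and the PBW degree. Let $\partial_\alpha$ be the derivation of $\TT$ which sends $u_\alpha$ to $1$ and the other generators to $0$. For a word $w\in\TT$, a vector $v\in V$ and $n\ge0$, relation \eqref{smash} gives
$$x_n(w\otimes v)=w\otimes x_nv+\sum_\alpha\partial_\alpha w\otimes\delta_\alpha(x_n)v+\cdots.$$
In each omitted term, $s\ge2$ letters $u_{\alpha_1},\dots,u_{\alpha_s}$ are deleted from $w$, and the corresponding $s$ derivations are applied to $x_n$. By Lemma \ref{symbol}, such a term changes the filtration degree by at most
$$1+\sum_k(d_{\alpha_k}-2)-\sum_k(d_{\alpha_k}-1)=1-s<0.$$
Hence $\sa[t]$ preserves the filtration. By Lemma \ref{symbol} again, the associated graded of the cochain complex is
$$\TT\otimes C^\bullet(\mathcal S),\qquad\text{with differential}\quad 1\otimes\partial+\sum_\alpha\partial_\alpha\otimes E_\alpha.$$
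It suffices to show that this complex has no cohomology in positive degrees.

Filter it by the length of words. By part 1 of Theorem FGT, the first page of the spectral sequence is the tensor product of $\C[S_\alpha]$ with the complex
\begin{equation}\label{derham}
\Big(\TT\otimes\textstyle\bigwedge(E_\alpha),\ \sum_\alpha\partial_\alpha\otimes E_\alpha\Big).
\end{equation}
Order the $u_\alpha$. By the PBW theorem, $\TT$ is a free right $U([\mathfrak f,\mathfrak f])$-module on the ordered monomials in the $u_\alpha$. Since $\partial_\alpha(\mathfrak f)\subset\C$, the derivation $\partial_\alpha$ kills $[\mathfrak f,\mathfrak f]$. On ordered monomials it acts as the usual partial derivative. So \eqref{derham} is the polynomial de Rham complex in the variables $u_\alpha$, tensored with the vector space $U([\mathfrak f,\mathfrak f])$. Its cohomology is concentrated in degree zero.
\end{proof}

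Write $\Ind$ for induction from $\sa[t]$ to the affine algebra at the critical level. If $X$ is a finite dimensional irreducible $\sa$-module on which $t\sa[t]$ acts trivially, then $\Ind X$ is a Weyl module. The following standard fact is proved in Section \ref{proofweyl}.

\begin{lemma}\label{weyl}
If $X$ is not the trivial module, then $H^\bullet(\Ind X)=0$.
\end{lemma}

\begin{prop}\label{Phi}
$H^i(\Phi(N))=0$ for all $N\in\M$ and all $i>0$.
\end{prop}

\begin{proof}
First let $N=\Ind X$ be a Weyl module. If $X$ is trivial, apply Lemma \ref{vacuum}. Otherwise, filter $\Phi(N)$ by the length of words. The subquotients are direct sums of shifted copies of $N$, so Lemma \ref{weyl} applies.

Now let $N$ be arbitrary, and let $N_{\le k}$ be the sum of its components of weight at most $k$. The submodules $\Ind(N_{\le k})$ filter $\Ind N$, and the subquotients are sums of shifted Weyl modules. Since $\Phi$ is exact, the claim holds for $\Ind N$. Let $N'\in\M$ be the kernel of the surjection $\Ind N\to N$. The long exact sequence gives weight-preserving isomorphisms
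$$H^i(\Phi(N))\cong H^{i+1}(\Phi(N')),\qquad i>0.$$
Iterating and using \eqref{bound}, we see that $H^i(\Phi(N))$ vanishes in every weight.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}

Let $B=V^{\kappa_\sa-\ell}(\sa)\otimes L_\ell$, and let $\Delta:V\to B$ be the diagonal homomorphism. Filtering the first factor by PBW degree and using part 2 of Theorem FGT, we get $H^1(B)=0$. Hence each cocycle $\Delta\circ\gamma_i$ is a coboundary. That is, there is $w_i\in B$ of weight $d_i$ such that
$$\Delta(x)_{(j)}w_i=\Delta(\gamma_i(xt^j)),\qquad x\in\sa,\ j\ge0.$$

The space $N=M\otimes L$ is a $B$-module, and it belongs to $\M$ through $\Delta$. For $\alpha=(i,r)$, let $U_\alpha$ be the operator $(w_i)_{(-r-1)}$ on $N$. The commutator formula and \eqref{delta} give
$$[x_n,U_\alpha]=\delta_\alpha(x_n)\quad\text{on }N,\qquad n\in\Z.$$
By the Leibniz rule and continuity, $[X,U_\alpha]=\delta_\alpha(X)$ on $N$ for every $X\in\U$. Since $\TT$ is free, no relations among the $U_\alpha$ have to be checked, and $u_\alpha\mapsto U_\alpha$ makes $N$ a $\U\langle u\rangle$-module. The action map $\Phi(N)\to N$ is then a morphism in $\M$ which is the identity on $N$. So $N$ is a direct summand of $\Phi(N)$, and Proposition \ref{Phi} completes the proof.\qed

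\begin{cor}\label{Aacyclic}
For a pair $(\g,\sa)$ satisfying \eqref{hyp}, we have $H^i(\A)=0$ for $i>0$.
\end{cor}

\begin{proof}
Take $M=V(\g)$ and $L=F(\p)$.
\end{proof}

\begin{rem}
Replace the level of $\g$ by $\kappa_\g+k(\ ,\ )$. In each weight, $C^\bullet(\A)$ becomes a finite complex whose differential depends polynomially on $k$. By Corollary \ref{Aacyclic} and semicontinuity, its $H^0$ is a vector bundle near $k=0$. Thus the supersymmetric coset does not jump at the critical level. In particular, every element of $\z(\g)$ or $\z(\sa)$ is a limit of elements of the non-critical cosets.
\end{rem}

\section{Vogan's conjecture at the critical level}

\subsection{The basic complex}

Consider the Lie superalgebra $\s=\sa[t]\oplus\xi\sa[t]$, where $\xi$ is odd and $\xi^2=0$. It acts on $\W=\W(\g)$ by $xt^n\mapsto x_{(n)}$ and $\xi xt^n\mapsto\ov x_{(n)}$. By \eqref{Gx},
$$[d_\g,\ov x_{(n)}]=x_{(n)},\qquad[d_\g,x_{(n)}]=0.$$
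So $(\W,d_\g)$ is a differential module over the differential Lie superalgebra $(\s,\partial/\partial\xi)$. Its Chevalley--Eilenberg complex relative to $\sa$ is
$$K=\Big(\textstyle\bigwedge(t\sa[t])^*\otimes S\big((\xi\sa[t])^*\big)\otimes\W\Big)^\sa,$$
where $(\sa t^n)^*$ has weight $n$ and $(\xi\sa t^n)^*$ has weight $n+\half$.

The space $K$ has two anticommuting differentials. The Chevalley--Eilenberg differential $\partial$ raises the cochain degree by one and preserves the weight. The differential $\mathbf d$ induced by $d_\g$ and $\partial/\partial\xi$ preserves the cochain degree and raises the weight by $\half$. Let $K^{q,m}$ be the space of $q$-cochains of weight $m/2$. Then $K$ is a first quadrant double complex with finite dimensional terms. We compute its cohomology in each direction.

\begin{lemma}\label{first}
$H(K,\partial)$ is concentrated in cochain degree $0$, where it equals $\CC$.
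\end{lemma}

\begin{proof}
The abelian ideal $\xi\sa[t]$ acts only on the second factor of $\W=\A\otimes F(\sa)$. That factor is the exterior algebra on the negative modes, and $\xi\sa[t]$ acts on it by the partial derivatives. So the cochain complex of $\xi\sa[t]$ with values in $\W$ is the tensor product of $\A$ with a Koszul complex. Its cohomology is $\A$, in degree $0$. The Hochschild--Serre spectral sequence gives $H(K,\partial)=H^\bullet(\A)$, and we apply Corollary \ref{Aacyclic}.
\end{proof}

\begin{lemma}\label{second}
$H^{q,m}(K,\mathbf d)$ equals $S^q(\sa^*)^\sa$ if $m=q$, and is zero otherwise.
\end{lemma}

\begin{proof}
Filter $\W$ by the number of factors $T^rx$, $T^r\ov x$ in a PBW monomial. By \eqref{Gx}, $d_\g$ induces on $\gr\W$ the Koszul differential $T^r\ov x\mapsto T^rx$. Hence $H(\W,d_\g)=\C\va$.

On the first two tensor factors of $K$, the differential $\mathbf d$ is the derivation which maps $(\sa t^n)^*$ isomorphically onto $(\xi\sa t^n)^*$ for each $n\ge1$, and kills $(\xi\sa[t])^*$. Its cohomology is $S((\xi\sa)^*)$, whose generators have cochain degree $1$ and weight $\half$. The lemma follows from the K\"unneth formula and the exactness of $\sa$-invariants.
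\end{proof}

\begin{proof}[Proof of Theorem \ref{chiralHP}]
By Lemma \ref{first}, the cohomology of the total complex of $K$ in degree $m$ is the weight $m/2$ part of $H(\CC,d)$. By Lemma \ref{second}, the other spectral sequence is concentrated in even total degree, so it degenerates. Therefore $H(\CC,d)$ is zero in non-integral weights, and in weight $n\in\Z$ it has the same finite dimension as $S^n(\sa)^\sa$.

By Lemma \ref{pi}, $\pi$ induces a graded multiplicative map $H(\CC,d)\to S(\sa)^\sa$. By the same lemma and Theorem FF, the classes of the cocycles in $\z(\sa)$ already map onto $S(\sa)^\sa$. Comparing dimensions, we conclude that $\pi$ is an isomorphism and that $\z(\sa)$ represents all classes. The diagram commutes by Lemma \ref{pi}.
\end{proof}

\begin{cor}\label{exact}
An element $y\in\ZZ$ lies in $d\CC$ if and only if $\pi(y)=0$. In particular, $T\ZZ\subset d\CC$.
\end{cor}

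\subsection{The final step}

We first prove a statement in which $M$ need not have a central character.

\begin{theorem}\label{action}
Let $M$ be any smooth $\widehat\g$-module of critical level. There is an algebra homomorphism $\omega:S(\sa)^\sa\to\operatorname{End}_{\widehat\sa}H_f(M)$ such that, on $H_f(M)$,
$$Y_f(y,z)=\omega(P_y|_\sa)\quad\text{for }y\in\z(\g),\qquad Y_f(y,z)=\omega(P_y)\quad\text{for }y\in\z(\sa).$$
\end{theorem}

\begin{proof}
Let $y\in\ZZ$. Since $dy=0$, formula \eqref{Y2} shows that the coefficients of $Y_f(y,z)$ commute with $D_f$. They also commute with $\widehat\sa$. So they act on $H_f(M)$ by $\widehat\sa$-endomorphisms.

Suppose that $\pi(y)=0$. By Corollary \ref{exact}, $y=db$ for an odd element $b\in\CC$. Then \eqref{Y2} reads
$$Y_f(y,z)=D_f\,Y_f(b,z)+Y_f(b,z)\,D_f.$$
Thus every coefficient of $Y_f(y,z)$ maps $\Ker D_f$ into $\im D_f$, and $Y_f(y,z)=0$ on $H_f(M)$.

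For arbitrary $y\in\ZZ$, apply this to $Ty$. By \eqref{Y1} we get $\partial_zY_f(y,z)=0$ on $H_f(M)$. So $Y_f(y,z)$ acts there by an operator which is independent of $z$, and this operator depends only on $\pi(y)$. Call it $\omega(\pi(y))$. Since $\pi(\ZZ)=S(\sa)^\sa$, this defines $\omega$, and \eqref{Y3} shows that it is a homomorphism. The two formulas follow from Lemma \ref{pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be an irreducible subquotient of the $\widehat\sa$-module $H_f(M)$. By Theorem \ref{action}, each $\omega(P)$ is the action of a field $Y_f(y,z)$ with $y\in\z(\sa)$. Hence it preserves all $\widehat\sa$-submodules, and by Schur's lemma it acts on $Q$ by a scalar. We obtain a character of $S(\sa)^\sa$, which is evaluation at some point $\nu\in\sa$. Thus $Q$ has central character $\chi_f^\sa(\nu)$.

Now let $y\in\z(\g)$. The field $Y_f(y,z)$ acts on $M$ by a scalar series, and it acts by the same series on $M\otimes\Sp$ and on $Q$. By Theorem \ref{action}, this series is the constant $P_y(\nu)$. Therefore $\chi=\chi_f^\g(\nu)$.
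\end{proof}

\section{Highest weight modules and non-vanishing}

In this section $f=z^{1/2}$, so that $D_f$ is the operator $(G_{\g,\sa})_0$ of \cite{KMP}. Let $\h_0$ be a Cartan subalgebra of $\g^\sigma$. We use highest weight modules and the weights $\rho_\sigma$, $\rho_{\sa\sigma}$ as defined in \cite[\S3]{KMP}. For $\sigma=1$ these weights are the usual half sums of positive roots. Since the level is fixed, we record only the part of a highest weight which lies in $\h_0^*\cong\h_0$.

For $y\in\z(\g)$, let $y^0$ be the constant term of $Y_f(y,z)$. Because the $c_n$ are constants, the coefficient of $z^n$ in $Y_f(y,z)$ raises the energy by $n$.

\begin{prop}\label{HC}
On a critical highest weight module with highest weight $\Lambda$, the operator $y^0$ is the scalar $P_y(\Lambda+\rho_\sigma)$.
\end{prop}

\begin{proof}
It is enough to treat the Verma module $M$, with highest weight vector $v_\Lambda$. The operator $y^0$ is central and preserves weights, so it is a scalar. This scalar is multiplicative in $y$, by \eqref{Y3} and the fact that coefficients which lower the energy kill $v_\Lambda$. The claim is clear for currents from the center of $\g$. So we may assume that $\g$ is semisimple, and we may use the Killing form.

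The pair $(\g,\h_0)$ then satisfies \eqref{hyp}. By \cite[Lemma 3.4 and Proposition 4.3]{KMP}, which hold at every level, the vector $v_\Lambda\otimes1$ has $\h_0$-weight $\Lambda+\rho_\sigma$ and is killed by the Dirac operator of this pair. That operator preserves the energy and the $\h_0$-weight, and $v_\Lambda\otimes1$ spans its joint eigenspace. So the class of $v_\Lambda\otimes1$ in $H_f(M)$ is non-zero. For $h\in\h_0$ we have $Y_f(h,z)=zY(h,z)$, so $\omega(h)$ multiplies this class by $(\Lambda+\rho_\sigma)(h)$. Now apply Theorem \ref{action}.
\end{proof}

\begin{cor}\label{hwcor}
Let $M$ be a critical highest weight $\widehat\g$-module with highest weight $\Lambda$. Suppose that a highest weight $\widehat\sa$-module with highest weight $\mu$ is a subquotient of $H_f(M)$. Then $\Lambda+\rho_\sigma$ and $\mu+\rho_{\sa\sigma}$ are conjugate under the adjoint group of $\g$.
\end{cor}

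\begin{proof}
Apply Proposition \ref{HC} to $\g$ and to $\sa$. By Theorem \ref{action}, every $P\in S(\g)^\g$ takes the same value at these two elements, and both are semisimple.
\end{proof}

\begin{cor}\label{sharp}
Let $\g$ be simple, $\sa\ne\g$ and $\sigma=1$. An oper on the punctured disc is the central character of a module with non-zero Dirac cohomology if and only if it equals $\chi_f^\g(\nu)$ for some $\nu\in\sa$.
\end{cor}

\begin{proof}
A non-zero module has an irreducible subquotient, so the condition is necessary by Theorem \ref{main}. For the converse we may take $\nu$ in a Cartan subalgebra $\h_\sa\subset\h_0$ of $\sa$. Choose compatible positive systems as in \cite[\S3.3]{KMP}, and let $M$ be the irreducible graded critical module with highest weight $\nu-\rho$. Central elements of non-zero degree act on $M$ by zero. So $M$ has central character $\chi_f^\g(\nu)$ by Proposition \ref{HC}. Finally, \cite[Corollary 7.2]{KMP} states that an irreducible highest weight module has non-zero Dirac cohomology whenever $\Lambda+\rho$ vanishes on $\h_0\cap\p$, which is the case here.
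\end{proof}

\begin{rem}\label{classical}
Let $\sigma=1$, and let $M$ be the critical module induced from an arbitrary $\g$-module $X$. The energy zero part of $M\otimes\Sp$ is the tensor product of $X$ with a spin module, and $D_f$ acts there as Kostant's operator. So the Dirac cohomology of $X$ is the energy zero part of $H_f(M)$. The operator $y^0$ acts on $X$ through an element of the center of $U(\g)$, whose Harish-Chandra image is $P_y$ by Proposition \ref{HC}. The same holds for $\sa$. Thus the energy zero part of Theorem \ref{action} gives Theorem V.
\end{rem}

\section{Proofs of technical results}

\subsection{Proof of Lemma \ref{coordinate}}\label{proofcoordinate}

Put $v=f^2$ and $\nabla=\partial_z+T$. Then $\partial_zY(a,z)=Y(\nabla a,z)$ for $a\in\A\otimes\KK$. A direct computation gives
$$f^{-2L_0}\,(v\nabla)\,f^{2L_0}=v\partial_z+L_{-1}+v'L_0.$$
Let $n\ge1$, and consider an operator $Q=v\partial_z+L_{-1}+\sum_{j\ge n-1}\beta_jL_j$ with $\beta_j\in\C((z))$. Then $e^{-cL_n}Qe^{cL_n}$ has the same shape, and its coefficient of $L_{n-1}$ is $\beta_{n-1}-(n+1)c$. So we can choose $c_1,c_2,\dots$ successively so as to remove $L_0,L_1,\dots$. If $v=z$, all coefficients met in this process are constants. Since $L_n$ lowers the weight by $n$, the infinite product $R$ is a well-defined invertible operator on $\A\otimes\KK$, and
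\begin{equation}\label{gauge}
R^{-1}(v\nabla)R=v\partial_z+T.
\end{equation}
Applying this to $a\otimes1$ gives \eqref{Y1}.

The commutator formula for twisted modules gives
$$[D_f,Y(a,z)]=Y(G[f]a,z),\qquad\text{where}\quad G[f]=\sum_{j\ge0}\frac{f^{(j)}}{j!}G_{(j)}.$$
By \eqref{quasi} we have $[L_n,G_{(j)}]=(\frac{n+1}2-j)G_{(j+n)}$. This rule defines an action of $\partial_z$ and of the $L_n$ on formal sums $\sum_{j\ge0}\varphi_jG_{(j)}$ with $\varphi_j\in\KK$, and \eqref{gauge} is valid for this action as well. We compute with such sums.

The rule gives $[\nabla,G[f]]=0$. Write $R^{-1}G[f]R=\sum_j\varphi_jG_{(j)}$. Conjugation by $f^{2L_0}$ divides the coefficient of $G_{(0)}$ by $f$, and the remaining factors of $R$ do not change that coefficient. So $\varphi_0=1$. By \eqref{gauge}, the sum commutes with $v\partial_z+T$, which means that
$$(j+1)\varphi_{j+1}=v\varphi_j',\qquad j\ge0.$$
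Hence $\varphi_j=0$ for $j>0$. Thus $G[f]R=RG_{(0)}$, which proves \eqref{Y2}.

Finally, all non-negative products vanish on $\ZZ$. So \eqref{quasi} shows that the $L_n$ act on $\ZZ$ by derivations of the normally ordered product, and $R$ is an algebra automorphism of $\ZZ\otimes\KK$. For the same reason, $Y(:yy':,z)=Y(y,z)Y(y',z)$ in every twisted module. This proves \eqref{Y3}.\qed

\subsection{Proof of Lemma \ref{weyl}}\label{proofweyl}

If the center of $\sa$ acts non-trivially on $X$, there are no non-zero $\sa$-invariant cochains. Otherwise some simple ideal of $\sa$ acts non-trivially on $X$. Let $\Omega\in\U$ be the degree zero mode of the quadratic Sugawara field of that ideal. It is central, because the level is critical. It acts by zero on $V$, and by a non-zero Casimir eigenvalue on $\Ind X$.

Fix a weight $n$. Let $\mathcal G$ be the category of $\half\Z_{\ge0}$-graded, $\sa$-semisimple modules of critical level, and let $V\langle n\rangle$ be $V$ with its generator placed in weight $n$. Take the standard resolution $U(\sa[t])\otimes_{U(\sa)}\bigwedge^\bullet(\sa[t]/\sa)$ of the trivial $\sa[t]$-module placed in weight $n$, and divide it by its part of negative weight. This truncation is exact. It yields a projective resolution $P_\bullet$ in the category of non-negatively graded, $\sa$-semisimple $\sa[t]$-modules.

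Induction is exact and left adjoint to restriction. So $\Ind P_\bullet$ is a projective resolution of $V\langle n\rangle$ in $\mathcal G$, and $\operatorname{Hom}_{\mathcal G}(\Ind P_\bullet,\Ind X)$ is the weight $n$ part of $C^\bullet(\Ind X)$. Thus the weight $n$ part of $H^i(\Ind X)$ is $\Ext^i_{\mathcal G}(V\langle n\rangle,\Ind X)$. The element $\Omega$ is an endomorphism of the identity functor of $\mathcal G$, and it acts by different scalars on the two arguments. Hence this group is zero.\qed

\end{document}
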